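\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{hypothesis*}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tower}{\operatorname{tower}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\bin}{\operatorname{bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\mathsf{e}}
\newcommand{\lt}{\mathord{\vdash}}
\newcommand{\rt}{\mathord{\dashv}}
\newcommand{\md}{\mathord{\diamond}}
\newcommand{\op}{\mathord{\langle}}
\newcommand{\cl}{\mathord{\rangle}}

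\title{A Short Proof of the Hardness of\\ Regular Expression Matching with Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One can decide in $O(nm)$ time whether a regular expression of length $m$ matches a string of length $n$. When \emph{intersection}, \emph{squaring} or \emph{complement} is allowed, the known algorithms that are polynomial in $m$ rely on multiplying $n\times n$ matrices. Nogami, Nakamura and Terauchi explained this gap by the following lower bounds, where $\eps>0$ is any constant and $\omega$ is the matrix multiplication exponent.
\begin{itemize}
\item With intersection, or with squaring and no Kleene star, the Orthogonal Vectors Conjecture (OVC) excludes time $n^{2-\eps}\poly(m)$ in its moderate-dimension form and time $n^{2-\eps}2^{o(m)}$ in its log-dimension form. The $k$-Clique hypotheses exclude time $n^{\omega-\eps}2^{o(m)}$ and, for combinatorial algorithms, time $n^{3-\eps}2^{o(m)}$.
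\item With complement and no Kleene star, moderate-dimension OVC and the $k$-Clique hypotheses exclude the same exponents of $n$ even with a factor $\tower(o(m/\log m))$.
\end{itemize}
We give a short, self-contained proof of all these bounds over a fixed alphabet. The original proof passes through three selection problems on generalized Dyck languages. Ours needs only one gadget for each extension, which checks that the sets written at the two ends of a substring are disjoint. One copy of the gadget solves Orthogonal Vectors, and $3k$ copies detect a $3k$-clique.
\end{abstract}

\section{Introduction}\label{sec:intro}

Regular expressions go back to Kleene~\cite{Kle56}. Their basic algorithmic problem is \emph{matching}: given an expression $r$ of length $m$ and a string $w$ of length $n$, decide whether $w$ is in the language of $r$. Thompson's algorithm~\cite{Tho68} does this in $O(nm)$ time.

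The picture changes when we add \emph{intersection} $r_1\cap r_2$, \emph{complement} $\neg r$, or \emph{squaring} $\sq(r)$~\cite{MS72}, which means $rr$ but is written with one copy of $r$. These operators define no new languages, but they can make expressions far shorter. The dynamic program of Hopcroft and Ullman~\cite{HU79} handles them in $O(n^3m)$ time. Bille, G{\o}rtz and Jessen~\cite{BGJ25} pointed out that fast matrix multiplication brings this down to $O(n^\omega m)$. Time linear in $n$ is possible by building an automaton, at the price of a factor $2^{O(m)}$ for intersection and squaring, and a tower of height $O(m)$ for complement.

Nogami, Nakamura and Terauchi~\cite{NNT26} proved that, under standard hypotheses, the exponent of $n$ cannot be lowered without paying nearly this price. Their proof refines a chain of reductions through Greibach's hardest context-free language~\cite{Gre73}. It introduces three intermediate problems, Dyck Selection and its orthogonal and generalized variants, and rests on normal forms and decompositions of generalized Dyck words of bounded depth and degree. We show that the lower bounds can be proved without this machinery.

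\subsection{Our Results}

We reprove Theorems~1 and~3 of~\cite{NNT26} at full strength, and we use no result of that paper or of any other in doing so. The hypotheses are stated in Section~\ref{sec:prelim}. All our reductions are deterministic and combinatorial, and they use a fixed alphabet of nine symbols.

\subsubsection{Hardness of Matching with Intersection and Squaring}

As in~\cite{NNT26}, a \emph{semi-ERE} is a regular expression that may use intersection, an \emph{RSQ} may use squaring, and an \emph{ERE} may use complement. An expression is \emph{star-free} if Kleene star does not occur in it.

\begin{theorem}[{\cite[Theorem~1]{NNT26}}]\label{thm:semi}
Fix $\eps>0$, and consider either semi-ERE matching or star-free RSQ matching.
\begin{enumerate}
\item[\textup{(a)}] An algorithm with running time $n^{2-\eps}\poly(m)$ refutes moderate-dimension OVC. One with running time $n^{2-\eps}2^{o(m)}$ refutes log-dimension OVC.
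\item[\textup{(b)}] An algorithm with running time $n^{\omega-\eps}2^{o(m)}$ refutes the $k$-Clique Hypothesis. A combinatorial one with running time $n^{3-\eps}2^{o(m)}$ refutes the Combinatorial $k$-Clique Hypothesis.
\end{enumerate}
\end{theorem}

\subsubsection{Hardness of Matching with Complement}

Let $\tower(0)=1$ and $\tower(i+1)=2^{\tower(i)}$.

\begin{theorem}[{\cite[Theorem~3]{NNT26}}]\label{thm:ere}
Fix $\eps>0$, and consider star-free ERE matching.
\begin{enumerate}
\item[\textup{(a)}] An algorithm with running time $n^{2-\eps}\tower(o(m/\log m))$ refutes moderate-dimension OVC.
\item[\textup{(b)}] An algorithm with running time $n^{\omega-\eps}\tower(o(m/\log m))$ refutes the $k$-Clique Hypothesis. A combinatorial one with running time $n^{3-\eps}\tower(o(m/\log m))$ refutes the Combinatorial $k$-Clique Hypothesis.
\end{enumerate}
\end{theorem}

Both theorems apply a fortiori when stars are allowed. Table~\ref{tab:sum} sets them against the upper bounds.

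\begin{remark}
The Dyck Selection problems are also used in~\cite{NNT26} to show that star-free RSQ matching is LOGCFL-hard. We do not reprove that result. Nor do we revisit the separate arguments given there on backreferences and on an algorithm of Ro\c{s}u.
\end{remark}

\begin{table}[t]
\centering
\caption{Time $n\cdot g(m)$ is achievable for $g$ in the second column. Time $n^{\omega-\eps}g(m)$ is conditionally excluded for $g$ in the third. The last column is the size of our gadget for subsets of a $d$-element universe.}
\label{tab:sum}
\smallskip
\begin{tabular}{llll}
\toprule
Class & Achievable & Excluded & Gadget size\\
\midrule
Semi-ERE & $2^{O(m)}$ & $2^{o(m)}$ & $O(d)$, Lemma~\ref{lem:cap}\\
Star-free RSQ & $2^{O(m)}$ & $2^{o(m)}$ & $O(d)$, Lemma~\ref{lem:sq}\\
Star-free ERE & $\tower(O(m))$ & $\tower(o(m/\log m))$ & $O(\log^*d\cdot\log\log^*d)$, Lemma~\ref{lem:neg}\\
\bottomrule
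\end{tabular}
\end{table}

\subsection{Technical Overview}

Our gadget, a \emph{disjointness tester}, is a short expression $T(\cdot)$ with one hole. The expression $T(r)$ reads a set at each end of a substring, checks that the two sets are disjoint, and leaves the middle to $r$. Orthogonal Vectors is then solved by $\Sigma^*T(\Sigma^*)\Sigma^*$.

Two observations do the rest. The first is that two $k$-cliques are completely joined exactly when one is a subsequence of the sorted list of \emph{common} neighbors of the other. Equality of vertices is a special case of disjointness, so $k$ nested testers give an expression $C(\cdot)$ that checks this. Then $\Sigma^*C(C(\Sigma^*)C(\Sigma^*))\Sigma^*$ finds three $k$-cliques that are pairwise joined.

The second is that, with complement, disjointness reduces to itself. Sets $a,b\subseteq\{1,\dots,d\}$ are disjoint when there are \emph{no} $i\in a$ and $j\in b$ with $i=j$. In turn, $i=j$ says that two sets in a universe of size $2\lceil\log d\rceil$ are disjoint. So a single rule, applied $O(\log^*d)$ times, gives the tester. In~\cite{NNT26}, strings are instead encoded as tables of positions and values, and each level intersects a comparison of positions with a comparison of values.

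Several ingredients are borrowed. Viewing a $3k$-clique as a triangle of $k$-cliques is due to Ne\v{s}et\v{r}il and Poljak~\cite{NP85}. Our clique reduction is a streamlined form of the one by Abboud, Backurs and Vassilevska Williams~\cite{ABV18} for context-free parsing, which matches vertices against $k^2$ separate neighbor lists and is also the basis of~\cite{NNT26}. Peeling off a pair of symbols with an intersection, and replacing stars by repeated squaring, come from Petersen~\cite{Pet02} by way of~\cite{NNT26}. Our squaring gadget is a trimmed version of the one in~\cite{NNT26}. The plan of shrinking the universe $O(\log^* d)$ times, with delimiters numbered in binary, is from~\cite{NNT26} as well. Recursive encodings of this kind appear earlier in the work of Stockmeyer~\cite{Sto74} and of Frick and Grohe~\cite{FG04}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} defines testers, gives the two reductions, and builds the three testers. Every proof is given in full where it is stated.

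\section{Preliminaries}\label{sec:prelim}

We write $[d]=\{1,\dots,d\}$, $\emp$ for the empty string, $\bigodot$ for iterated concatenation, and $\bin(h)$ for the binary representation of $h$. Logarithms are binary, and $\log^*d$ is the least $i$ with $d\le\tower(i)$.

Regular expressions over $\Sigma$ are built from characters, $\emp$ and $\emptyset$ by concatenation, alternation $+$ and star. Concatenation binds more tightly than $+$ and $\cap$. We write $w\in r$ when $r$ matches $w$. The length of an expression is the number of nodes of its parse tree. A set $\Pi\subseteq\Sigma$ stands for the alternation of its elements, and we call an expression of the form $\Pi^*$ a \emph{skip}. Every star in this paper belongs to a skip.

We identify a vector in $\{0,1\}^d$ with a set $a\subseteq[d]$, and write $a_i\in\{0,1\}$ for its $i$-th bit. The Orthogonal Vectors problem (OV) gives two families $\mathcal A,\mathcal B$ of $N$ subsets of $[d]$ each, and asks whether some $a\in\mathcal A$ and $b\in\mathcal B$ are disjoint.

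\begin{conjecture*}[OVC, see~\cite{GIKW19,Vas18}]
\emph{Log-dimension form:} there is no $\delta>0$ such that, for every constant $c$, OV with $d=c\log N$ is solvable in $O(N^{2-\delta})$ time. \emph{Moderate-dimension form:} there is no $\delta>0$ such that OV is solvable in $N^{2-\delta}\poly(d)$ time.
\end{conjecture*}

The $k$-Clique problem asks whether a simple graph on $N$ vertices has $k$ pairwise adjacent vertices.

\begin{hypothesis*}[$k$-Clique hypotheses, see~\cite{ABV18,Vas18}]
For all $k\ge3$ and $\delta>0$, the $k$-Clique problem has no $O(N^{\omega k/3-\delta})$-time algorithm. \emph{Combinatorial form:} for all such $k$ and $\delta$, it has no combinatorial $O(N^{k-\delta})$-time algorithm.
\end{hypothesis*}

OVC was traditionally supported by the Strong Exponential Time Hypothesis. In view of the recently announced refutations of the Exponential Time Hypothesis (see~\cite{Fis26} for references), it should be read as an assumption in its own right. Our reductions are valid whatever the status of these hypotheses, and use only that $2\le\omega\le3$.

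In proving the theorems we may assume that $\eps\le1$. We may also assume that the factor depending on $m$ is nondecreasing, since its running maximum obeys the same asymptotic bound.

\section{OV and Clique to Semi-ERE, RSQ and ERE Matching}\label{sec:main}

\subsection{Disjointness Testers}

Let $\Delta=\{0,1,\op,\cl\}$ and $\Sigma=\Delta\cup\{\lt,\rt,\md,\#,\$\}$. Given maps $\lambda$ and $\rho$ from subsets of $[d]$ to $\Delta^*$, we call
\[
L(a)=\lt\,\lambda(a)\,\md \qquad\text{and}\qquad R(b)=\md\,\rho(b)\,\rt
\]
\emph{left} and \emph{right tokens}. A \emph{text} is a concatenation of tokens and the symbols $\#$ and $\$$.

\begin{definition}
A \emph{tester} provides, for each $d$, maps $\lambda,\rho$ and an expression $D(\cdot)$ with exactly one hole, all computable in $\poly(d)$ time, such that
\begin{equation}\label{eq:tester}
\lambda(a)\,\md\,u\,\md\,\rho(b)\in D(r)\iff a\cap b=\emptyset\ \text{ and }\ u\in r
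\end{equation}
for all $a,b\subseteq[d]$, all texts $u$ and all expressions $r$. Its \emph{size} is the length of $D(\cdot)$. We put $T(r)=\lt\,D(r)\,\rt$.
\end{definition}

In a text $w$, the symbol $\lt$ occurs only at the start of a left token, and $\rt$ only at the end of a right token. So a substring that starts with $\lt$ and ends with $\rt$ consists of a left token, a text and a right token. By~\eqref{eq:tester}, we obtain the following property, which is all that the reductions use.
\begin{equation}\label{eq:T}
\parbox{0.85\textwidth}{$T(r)$ matches a substring of $w$ if and only if that substring is $L(a)\,u\,R(b)$, where $L(a)$ and $R(b)$ are tokens of $w$, $a\cap b=\emptyset$ and $u\in r$.}
\end{equation}

We also need the usual way of expressing equality as disjointness. For $M\ge2$ let $\ell=\lceil\log M\rceil$. For $i\in[M]$, write $i-1$ in binary as $\beta_1\cdots\beta_\ell$, and put $A_i=\{2p-\beta_p : p\in[\ell]\}$ and $B_i=[2\ell]\setminus A_i$. We call these sets the \emph{labels} for $[M]$. The $A_i$ are distinct and equally large, so none contains another. Hence
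\begin{equation}\label{eq:labels}
A_i\cap B_j=\emptyset\iff i=j.
\end{equation}

\subsection{OV and Clique to Matching with a Tester}

Fix a tester. Call an expression \emph{basic} if it is assembled from $O(1)$ characters, skips and copies of $T(\cdot)$ by concatenating and filling holes. Its length is then at most a constant times the size of the tester.

\begin{lemma}\label{lem:ov}
From an OV instance one can compute, in $N\poly(d)$ time, a text $w$ and a basic expression $r$ such that $w\in r$ if and only if the instance has a disjoint pair.
\end{lemma}

\begin{proof}
Take $w=\bigl(\bigodot_{a\in\mathcal A}L(a)\bigr)\bigl(\bigodot_{b\in\mathcal B}R(b)\bigr)$ and $r=\Sigma^*\,T(\Sigma^*)\,\Sigma^*$, and apply~\eqref{eq:T}.
\end{proof}

\begin{lemma}\label{lem:clique}
Let $k\ge1$ be a constant. From a graph $G$ on $[N]$ one can compute, in $N^{k+1+o(1)}$ time, a text $w$ and a basic expression $r$, both for dimension $d=2\lceil\log N\rceil$, such that $w\in r$ if and only if $G$ has a $3k$-clique.
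\end{lemma}

\begin{proof}
Use the labels for $[N]$. For a $k$-clique $t$, let $\Gamma(t)$ be the set of vertices adjacent to every vertex of $t$. It is disjoint from $t$. Define two \emph{lists},
\[
P(t)=\#\Bigl(\bigodot_{v\in t\text{ increasing}}L(A_v)\Bigr)\#,
\qquad
Q(t)=\#\Bigl(\bigodot_{v\in\Gamma(t)\text{ decreasing}}R(B_v)\Bigr)\#,
\]
and let $w$ consist of one \emph{block} for each $k$-clique:
\[
w=\bigodot_{t}\ Q(t)\,Q(t)\,P(t)\,P(t)\,\$.
\]
There are at most $N^k$ blocks, each with $O(N)$ tokens, and a token takes $\poly(d)=N^{o(1)}$ time to compute. This gives the time bound. With the skip $S=(\Sigma\setminus\{\#\})^*$, define
\[
K_0(e)=\#\,e\,\#\,S,\qquad K_{i+1}(e)=T(K_i(e))\,S,\qquad C(e)=\#\,K_k(e)\,\#,
\]
and take the basic expression
\[
r=\Sigma^*\;C\bigl(\,C(\Sigma^*)\,C(\Sigma^*)\,\bigr)\;\Sigma^*.
\]

\begin{claim*}
$C(e)$ matches a substring of $w$ if and only if that substring is $P(s)\,u\,Q(t)$, where $P(s)$ and $Q(t)$ are lists of $w$, $s\subseteq\Gamma(t)$ and $u\in e$.
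\end{claim*}

Indeed, by $k$ applications of~\eqref{eq:T} and~\eqref{eq:labels}, the substrings matched by $C(e)$ are those of the form
\[
\underbrace{\#\,L(A_{v_1})\cdots L(A_{v_k})\,\#}\;\;u\;\;
\underbrace{\#\,x_k\,R(B_{v_k})\,x_{k-1}\cdots x_1\,R(B_{v_1})\,x_0\,\#},
\]
where the tokens shown are tokens of $w$, $u\in e$, and no $x_i$ contains $\#$. Each braced part runs between two consecutive occurrences of $\#$ and contains a token, so it is a list of $w$. The first is $P(s)$ for $s=\{v_1<\dots<v_k\}$, and the second is some $Q(t)$ with $s\subseteq\Gamma(t)$. Conversely, if $s=\{v_1<\dots<v_k\}\subseteq\Gamma(t)$, then $R(B_{v_k}),\dots,R(B_{v_1})$ occur in $Q(t)$ in this order, so $P(s)\,u\,Q(t)$ has the form above. This proves the claim.

Two lists that are adjacent in $w$ belong to the same block, because blocks end with $\$$. So the claim shows that $w\in r$ if and only if $w$ contains lists arranged as
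\[
P(t_1)\,P(t_1)\ \cdots\ Q(t_2)\,P(t_2)\ \cdots\ Q(t_3)\,Q(t_3)
\]
with $t_1\subseteq\Gamma(t_3)$, $t_1\subseteq\Gamma(t_2)$ and $t_2\subseteq\Gamma(t_3)$. These inclusions say that $t_1\cup t_2\cup t_3$ is a $3k$-clique. Conversely, split a $3k$-clique into three $k$-cliques and name them $t_1,t_2,t_3$ in the order of their blocks. Then the inclusions hold and $w$ contains this arrangement.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $0<\eps\le1$. For a pair $(w,r)$ produced above, write $n=|w|$, and consider the time needed to decide whether $w\in r$.
\begin{enumerate}
\item[\textup{(a)}] If time $n^{2-\eps}N^{o(1)}\poly(d)$ suffices for the pairs of Lemma~\ref{lem:ov}, then moderate-dimension OVC fails. If, for each constant $c$, time $n^{2-\eps}N^{o(1)}$ suffices when $d=c\log N$, then log-dimension OVC fails.
\item[\textup{(b)}] If, for each $k$, time $n^{\omega-\eps}N^{o(1)}$ suffices for the pairs of Lemma~\ref{lem:clique}, then the $k$-Clique Hypothesis fails. The same holds for the combinatorial hypothesis, with a combinatorial algorithm and $3$ in place of $\omega$.
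\end{enumerate}
\end{corollary}

\begin{proof}
In (a) we have $n\le N\poly(d)$, so OV is solved in time $N^{2-\eps/2}\poly(d)$ and $O(N^{2-\eps/2})$, respectively. In (b), let $\gamma\in\{\omega,3\}$ and $k=\lceil5/\eps\rceil$. Since $\gamma-\eps\ge1$, constructing and deciding the pair takes time $N^{(k+1)(\gamma-\eps)+o(1)}$. As $(k+1)(\gamma-\eps)\le\gamma k-2$, this solves $3k$-Clique in $O(N^{\gamma k-1})$ time.
\end{proof}

\subsection{Testers from Intersection and Squaring}

When intersection is available, it is enough to find $\lambda,\rho$ and an expression $E$ such that
\begin{equation}\label{eq:outer}
\lambda(a)\,u\,\rho(b)\in E\iff a\cap b=\emptyset
\qquad\text{for all }a,b\subseteq[d]\text{ and }u\in\Sigma^*.
\end{equation}
Then $D(r)=E\cap\Delta^*\md\,r\,\md\Delta^*$ satisfies~\eqref{eq:tester}, since its second operand applies $r$ to the part between the first and the last $\md$.

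\begin{lemma}\label{lem:cap}
There is a semi-ERE tester of size $O(d)$.
\end{lemma}

\begin{proof}
Let $\lambda(a)=a_1\cdots a_d$ and $\rho(b)=b_d\cdots b_1$, and put
\[
E_0=\Sigma^*,\qquad E_{i+1}=\Sigma E_i\Sigma\cap(0\Sigma^*+\Sigma^*0).
\]
By induction, $E_i$ matches a string of length at least $2i$ if and only if, for each $j\le i$, its $j$-th symbol from the left or its $j$-th symbol from the right is $0$. So $E_d$ satisfies~\eqref{eq:outer}.
\end{proof}

\begin{lemma}\label{lem:sq}
There is a star-free RSQ tester of size $O(d)$.
\end{lemma}

\begin{proof}
With $1^0=\emp$ and $1^1=1$, let
\[
\lambda(a)=\op1^{a_1}\op1^{a_2}\cdots\op1^{a_d}\op,
\qquad
\rho(b)=\cl1^{b_d}\cl\cdots1^{b_2}\cl1^{b_1}\cl.
\]
Put $D(r)=D_d$, where
\[
D_0=\op\,\md\,r\,\md\,\cl,\qquad D_{i+1}=\op\,\sq(\emp+1+D_i)\,\cl.
\]
Let $z=\lambda(a)\md u\md\rho(b)$ with $u$ a text. Every maximal run of symbols of $\Delta$ in $z$ is a value of $\lambda$ or of $\rho$, so it does not contain both $\op$ and $\cl$.

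Suppose $D_{i+1}$ matches a substring $y$ of $z$. If neither factor of the square used $D_i$, then $y$ would lie in $\op1^*\cl$. If both did, then $y$ would contain $\cl\op$, because strings in $D_i$ start with $\op$ and end with $\cl$. Both cases are impossible, so exactly one factor uses $D_i$. Thus $D_{i+1}$ matches a substring $y$ of $z$ if and only if $y=\op1^\alpha\,y'\,1^\beta\cl$ with $y'\in D_i$ and $\alpha,\beta\in\{0,1\}$ not both $1$.

Applying this $d$ times, $z\in D_d$ if and only if $z=\lambda(a')\md u'\md\rho(b')$ for some disjoint $a',b'$ and some $u'\in r$. Splitting $z$ at its first and last $\md$ shows that necessarily $(a',u',b')=(a,u,b)$. This proves~\eqref{eq:tester}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Run Lemmas~\ref{lem:ov} and~\ref{lem:clique} with the tester of Lemma~\ref{lem:cap} or of Lemma~\ref{lem:sq}. The resulting expression has length $O(d)$. In the RSQ case it contains $O(1)$ skips and no other star. Replace each skip $\Pi^*$ by $\Pi+\emp$ squared $\lceil\log(n+1)\rceil$ times. The two match the same substrings of $w$, so the answer does not change.

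In both cases, then, $m=O(d+\log n)=O(d+\log N)$. Hence $\poly(m)\le N^{o(1)}\poly(d)$. When $d=O(\log N)$, as in log-dimension OV and in Lemma~\ref{lem:clique}, we also have $2^{o(m)}=N^{o(1)}$. Corollary~\ref{cor:transfer} now gives (a) and (b).
\end{proof}

\subsection{A Tester from Complement}

In an ERE we may freely use intersections and skips. Indeed, $r_1\cap r_2$ is equivalent to $\neg(\neg r_1+\neg r_2)$, the skip $\Sigma^*$ to $\neg\emptyset$, and any other skip $\Pi^*$ to $\neg\bigl((\neg\emptyset)(\Sigma\setminus\Pi)(\neg\emptyset)\bigr)$. These replacements give a star-free ERE and increase the length by only a constant factor.

\begin{lemma}\label{lem:neg}
There is a star-free ERE tester of size $O(H\log H)$, where $H=2+\log^*d$.
\end{lemma}

\begin{proof}
We define $\lambda_d$, $\rho_d$ and $E_d$ satisfying~\eqref{eq:outer} by recursion on $d$, along with a \emph{level} $h(d)$. For $d\le6$, take them from the proof of Lemma~\ref{lem:cap} and let $h(d)=0$.

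For $d\ge7$, let $d'=2\lceil\log d\rceil$, which is less than $d$, and let $h=h(d)=h(d')+1$. The two \emph{markers} of level $h$ are the strings $p=\op0\bin(h)\cl$ and $q=\op1\bin(h)\cl$. Using the labels $A_i,B_i\subseteq[d']$ for $[d]$, put
\begin{gather*}
\lambda_d(a)=\Bigl(\bigodot_{i\in a}p\,\lambda_{d'}(A_i)\Bigr)\,q,
\qquad
\rho_d(b)=q\,\Bigl(\bigodot_{j\in b}\rho_{d'}(B_j)\,p\Bigr),\\
E_d=\neg\bigl(F\,p\,E_{d'}\,p\,F\bigr),\qquad\text{where }F=\neg(\Sigma^*q\,\Sigma^*).
\end{gather*}

To prove~\eqref{eq:outer}, let $z=\lambda_d(a)\,u\,\rho_d(b)$. Brackets occur in $\lambda_d(a)$ and $\rho_d(b)$ only as the ends of markers, and the markers inside $\lambda_{d'}(A_i)$ and $\rho_{d'}(B_j)$ have lower level. So any occurrence of $p$ or $q$ in $z$ that starts inside $\lambda_d(a)$, or ends inside $\rho_d(b)$, is one of those displayed.

Consider a factorization $z=x\,p\,y\,p\,x'$ with $x,x'\in F$. The prefix $x$ avoids $q$, so it is shorter than $\lambda_d(a)$, and the $p$ after it is the one displayed for some $i\in a$. Symmetrically, the other $p$ is the one displayed for some $j\in b$. Conversely, every pair $(i,j)\in a\times b$ gives such a factorization. In it, $y=\lambda_{d'}(A_i)\,u'\,\rho_{d'}(B_j)$ for some $u'\in\Sigma^*$. By induction and~\eqref{eq:labels}, $y\in E_{d'}$ if and only if $i=j$. Hence $z\in F\,p\,E_{d'}\,p\,F$ if and only if $a\cap b\neq\emptyset$, as required.

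It remains to estimate the costs. For large $d$, two steps of the recursion take $d$ to at most $\log d$, so $h(d)=O(H)$. Each level adds $O(\log H)$ to the length of the expression, so $E_d$ has length $O(H\log H)$. Finally, the time $\tau(d)$ to compute a value of $\lambda_d$ or $\rho_d$ satisfies $\tau(d)\le d\,\tau(d')+O(d\log d)$. Since $d'=O(\log d)$, induction gives $\tau(d)=O(d^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ere}]
Run Lemmas~\ref{lem:ov} and~\ref{lem:clique} with the tester of Lemma~\ref{lem:neg}. We obtain a star-free ERE of length $m=O(H\log H)$, so a nondecreasing bound $o(m/\log m)$ is $o(H)$ as $d\to\infty$. For all large $d$, therefore,
\[
\tower(o(m/\log m))\le\tower(\log^*d-1)<d.
\]
The factor depending on $m$ is thus $O(d)$, which in Lemma~\ref{lem:clique} is $O(\log N)$. Corollary~\ref{cor:transfer} now gives (a) and (b).
\end{proof}

\begin{remark}
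The factor $\log H$ comes only from spelling out the markers. If the alphabet may depend on the instance, each marker can be a fresh letter. Each level then adds $O(1)$ to the length, because $\Sigma^*$ is written $\neg\emptyset$, and the rest of the expression has length $O(|\Sigma|)=O(H)$. In that setting Theorem~\ref{thm:ere} holds with $\tower(o(m))$, matching the upper bound $n\cdot\tower(O(m))$.
\end{remark}

\end{document}
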